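\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.5in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ust}{u_{\mathrm{st}}}
\newcommand{\ucw}{u_{\mathrm{cw}}}

\title[Stabilization and Casson--Whitney numbers]{The stabilization number of a $2$-knot is at most its Casson--Whitney number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the stabilization number of a $2$-knot is at most its Casson--Whitney number. That is, if a $2$-sphere in $S^4$ can be unknotted by $n$ finger moves and $n$ Whitney moves, then it can be smoothly unknotted by attaching $n$ $1$-handles. This settles a question left open by Joseph, Klug, Ruppik and Schwartz. The argument extends to surfaces in other $4$-manifolds. It also shows that Boyle's turned $1$-twisted torus of a classical knot is smoothly unknotted whenever the knot can be untied by $4$-moves.
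\end{abstract}

\maketitle

\section{Introduction}

This paper compares two ways of unknotting a surface in a $4$-manifold. Manifolds are smooth and oriented, and surfaces are compact and properly embedded or immersed. Isotopies are smooth, ambient and fixed on the boundary, and $1$-handles are attached compatibly with orientations. We write $F\cong F'$ when $F$ and $F'$ are isotopic, and $F\#nT^2$ for the sum of a connected surface $F$ with $n$ unknotted tori.

\begin{definition}[Unknotting numbers]
Let $\mathcal K$ be a $2$-knot, that is, an embedded $2$-sphere in $S^4$. The \emph{stabilization number} $\ust(\mathcal K)$ is the least number of $1$-handles that can be attached to $\mathcal K$ to obtain the boundary of an embedded handlebody. The \emph{Casson--Whitney number} $\ucw(\mathcal K)$ is the least number of finger moves in a regular homotopy from $\mathcal K$ to the unknot.
\end{definition}

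The first number goes back to Hosokawa and Kawauchi \cite{HK}. The second was introduced by Joseph, Klug, Ruppik and Schwartz, who compared the two by building on work of Singh \cite{singh}.

\begin{theorem}[\cite{JKRS}]\label{jkrs}
Every $2$-knot satisfies $\ust(\mathcal K)\le\ucw(\mathcal K)+1$. If $\ucw(\mathcal K)=1$, then $\ust(\mathcal K)=1$.
\end{theorem}

They left open whether the term $+1$ is ever needed. Jab\l onowski \cite{jab} recently removed it in the topological category, using the topological unknotting theorems for surfaces with infinite cyclic group (see \cite{CP} and the references in \cite{jab}). As he points out, a $2$-knot with $\ust>\ucw$ would therefore yield an exotic unknotted surface in $S^4$. Our first main theorem says that there is no such $2$-knot.

\begin{theorem}\label{easytheorem}
Every $2$-knot $\mathcal K$ satisfies $\ust(\mathcal K)\le\ucw(\mathcal K)$.
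\end{theorem}

This is sharp for each value of $\ucw$, since both numbers equal $n$ for the sum of $n$ spun trefoils. The inequality can also be strict. See \cite{JKRS} for both facts.

We will deduce Theorem \ref{easytheorem} from a statement about arbitrary $4$-manifolds.

\begin{definition}
A connected surface $R\subset X^4$ is \emph{peripherally generated} if the fundamental group of its normal circle bundle maps onto $\pi_1(X\setminus R)$.
\end{definition}

For instance, this holds when $\pi_1(X\setminus R)$ is generated by a meridian, and so it holds for the unknot in $S^4$.

\begin{theorem}\label{maintheorem}
Let $R$ and $R'$ be connected embedded surfaces in $X^4$ that are related by a regular homotopy with $n$ finger moves and $n$ Whitney moves. Suppose that $R$ is peripherally generated. If $n=1$, suppose also that $R$ is a sphere or a disk.

Then some surface obtained from $R'$ by attaching $n$ $1$-handles is isotopic to $R\#nT^2$.
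\end{theorem}

The following consequence applies, for example, to exotic pairs of surfaces with simply connected complements.

\begin{corollary}
In Theorem \ref{maintheorem}, suppose that $R'$ is also peripherally generated. Then $R\#nT^2\cong R'\#nT^2$.
\end{corollary}

\begin{proof}
By Lemma \ref{trivial} below, attaching any $n$ $1$-handles to $R'$ gives $R'\#nT^2$.
\end{proof}

Our method shares its first step with Miller's concordance analogue \cite{miller} of Gabai's light bulb theorem \cite{gabai}. Miller trades each finger move for a $1$-handle by tubing its two double points together. She then compresses each tube along a disk that follows the surface and ends in a copy of a transverse sphere. We also tube and then compress, but a surface in $S^4$ has no transverse sphere. Instead, we end the disks at small kinks in the immersed surface. A disk ending at one kink is incorrectly framed, but the errors at two kinks of opposite sign cancel. When $n\ge2$, this lets us compress one handle of the tubed surface. The handle turns out to be trivial, so it can serve as the extra handle that accounts for the $+1$ in Theorem \ref{jkrs}.

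The case $n=1$ leads to Boyle's \emph{turned $1$-twisted tori} \cite{boyle2}, which are tori in $S^4$ built from classical knots. Their complements have fundamental group $\mathbb Z$. Juh\'asz and Powell \cite{JP} proved that they are topologically unknotted, and left open whether they are smoothly unknotted. We give a partial answer. Recall that a \emph{$4$-move} inserts or deletes four half twists between two strands of a knot.

\begin{theorem}\label{turnedtheorem}
Let $J\subset S^3$ be a knot that can be changed to the unknot by $4$-moves. Then the turned $1$-twisted torus of $J$ is smoothly unknotted.
\end{theorem}

The hypothesis holds for all knots with at most $12$ crossings \cite{DJKS}, and Nakanishi conjectured that it always holds \cite[Problem 1.59]{kirby}. We do not prove Theorem \ref{turnedtheorem} without this hypothesis. Theorems \ref{easytheorem} and \ref{maintheorem} do not depend on the conjecture.

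\subsection*{Organization}
The remaining sections are as follows.

{\bf Section \ref{3dsection}:} We prove two elementary unknotting statements in dimension three.

{\bf Section \ref{4dsection}:} We relate tangles to tubed surfaces.
\begin{itemize}
\item[] {\bf Subsection \ref{spinsec}:} We build a surface $R[t]$ from a surface $R$ and a tangle $t$.
\item[] {\bf Subsection \ref{fingersec}:} We recall how finger moves are traded for $1$-handles.
\item[] {\bf Subsection \ref{joinsec}:} We show that joining two ends of $t$ removes a $1$-handle from $R[t]$.
\item[] {\bf Subsection \ref{kinksec}:} We describe finger moves in terms of kinks.
\end{itemize}

{\bf Section \ref{proofsec}:} We prove Theorems \ref{easytheorem} and \ref{maintheorem}.

{\bf Section \ref{torisec}:} We prove Theorem \ref{turnedtheorem}.

\section{A dimension down: unknotting arcs in dimension three}\label{3dsection}

Let $R$ be a connected surface. We identify $R$ with $R\times0\subset R\times[0,1]$ and call it the \emph{floor}.

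\begin{definition}
A \emph{tangle over $R$} is a compact oriented $1$-manifold $t\subset\mathring R\times[0,1)$ that meets the floor exactly in $\partial t$ and is vertical near $\partial t$. Isotopies of tangles may slide endpoints along the floor. A \emph{short arc} is a small unknotted arch standing over a straight segment in a coordinate disk of $R$.
\end{definition}

\begin{definition}
Let $b\subset R$ be an embedded arc that runs from a terminal point of $t$ to an initial point of $t$ and contains no other endpoint of $t$. Choose $\delta>0$ so that $t$ is vertical below height $2\delta$. The \emph{join} $t_b$ is obtained by deleting $\partial b\times[0,\delta)$ from $t$, inserting $b\times\{\delta\}$, and rounding corners.

Two one-arc tangles are \emph{adjacent} if they are isotopic to joins of two isotopic two-arc tangles.
\end{definition}

The next argument is the familiar one for simplifying knotoid diagrams by forbidden moves (compare \cite{turaev}).

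\begin{proposition}\label{adjacent}
Every one-arc tangle $K$ over $R$ can be changed to a short arc by isotopies and passages to adjacent tangles.
\end{proposition}

\begin{proof}
Project $K$ generically to $R$ and induct on the number of crossings. If an initial segment of $K$ has embedded projection and no strand lies beneath it, then we can retract that segment by sliding the initial point along its projection. In particular, if there are no crossings, then $K$ is isotopic to a short arc.

Otherwise, follow $K$ from its initial point to the first crossing. If we arrive on the lower strand, then we retract $K$ past the crossing, which removes it.

If we arrive on the upper strand, push a short piece of the lower strand down to the floor and delete it. This writes $K$ as $t_b$, where $t$ has two arcs and $b$ is the gap just made. Now no strand lies beneath the initial segment, so we can retract it through the gap. Call the result $t'$. Then $t'$ is isotopic to $t$, so $t'_b$ is adjacent to $K$. It has one crossing fewer.
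\end{proof}

We also need a well-known case of Nakanishi's conjecture.

\begin{proposition}\label{twobridge}
Every two-bridge knot can be changed to the unknot by $4$-moves.
\end{proposition}

\begin{proof}
A two-bridge knot is described by a continued fraction
\[[c_1,\ldots,c_m]=c_1-1/(c_2-1/(\cdots-1/c_m))\]
with $m$ and all $c_i$ even, where $c_i$ counts the half twists in one region of the standard diagram. We induct on $m$, the case $m=0$ being the unknot. By $4$-moves we can arrange that each $c_i$ is $0$ or $2$.

If some $c_i$ is $0$, then the knot has a shorter even expansion: we merge the two neighbors of an interior zero, or delete a zero at an end together with its neighbor. Otherwise the fraction is $(m+1)/m$, so up to mirror image the knot is the torus knot $T(2,m+1)$. Since $m+1\equiv\pm1\pmod4$, further $4$-moves untie it.
\end{proof}

\section{Tubed surfaces in dimension four}\label{4dsection}

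\subsection{Spinning a tangle around a surface}\label{spinsec}

Let $R\subset X^4$ be a connected embedded surface. View a tubular neighborhood $N$ of $R$ as the unit disk bundle of a Hermitian line bundle. We use oriented local coordinates $z\in\mathbb C$ on $R$ and $w=re^{i\theta}$ on the fiber. Define
\[\rho:N\to R\times[0,1],\qquad \rho(z,w)=(z,|w|).\]
Away from the floor, $\rho$ is an oriented circle bundle.

\begin{construction}\label{construction}
Let $t$ be a tangle over $R$. The oriented surface $\rho^{-1}(t)$ consists of a sphere for each arc of $t$ and a torus for each circle of $t$. It meets $R$ transversely at the endpoints of $t$, with one sign at the initial points and the other sign at the terminal points.

If $z$ is centered at an endpoint, then $R\cup\rho^{-1}(t)$ is locally $\{zw=0\}$. To \emph{resolve} the endpoint, we replace this set by
\[\{zw=\epsilon\chi\}\quad\text{or}\quad\{\bar zw=\epsilon\chi\},\]
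according as the intersection is positive or negative. Here $\chi\ge0$ is a bump function of $|z|^2+|w|^2$ that equals $1$ near $0$ and has small support, and $\epsilon>0$ is much smaller still.

We write $R[t]$ for the embedded oriented surface obtained from $R\cup\rho^{-1}(t)$ by resolving every endpoint. Its isotopy class in $N$ depends only on the isotopy class of $t$. If $t$ has no circles, then $R[t]$ is connected.
\end{construction}

The following disks are loosely analogous to the transverse sphere of \cite{miller}.

\begin{definition}\label{conedef}
The \emph{cone disk} at a positive endpoint is a small disk in the plane $\{w=-\bar z\}$, centered at the origin and large enough to leave the support of $\chi$. At a negative endpoint we use the plane $\{w=-z\}$.
\end{definition}

A cone disk is disjoint from $R[t]$, because on it $zw$ (respectively $\bar zw$) equals $-|z|^2$, while $\epsilon\chi$ is nonnegative and is positive at the origin. Its image under $\rho$ is the cone $r=|z|$ around the end of $t$. In particular, its boundary projects to a meridian of $t$.

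\begin{lemma}\label{peripheral}
If $t$ has no circles, then $R[t]$ is peripherally generated in $N$.
\end{lemma}

\begin{proof}
Let $E=(R\times(0,1])\setminus t$. Removing small balls around the endpoints from $\rho^{-1}(E)$ does not change its homotopy type, and leaves a subset of $N\setminus R[t]$. In each ball, $R[t]$ is a pushed-in Hopf band. The complement of this band has fundamental group $\mathbb Z$, generated by a meridian on the boundary of the ball. Hence we obtain a surjection
\[\pi_1(\rho^{-1}(E))\to G:=\pi_1(N\setminus R[t]).\]

The fiber of $\rho$ maps to a central element $s\in G$, which is a meridian of $R[t]$. Thus $G/\langle s\rangle$ is a quotient of $\pi_1(E)$. The cone disks show that a meridian of each arc of $t$ dies in this quotient, so $G/\langle s\rangle$ is a quotient of $\pi_1(R)$. It follows that $G$ is generated by $s$ and by push-offs of loops in the floor that stay away from $\partial t$. These loops lie in $R[t]$.
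\end{proof}

\subsection{Finger moves and $1$-handles}\label{fingersec}

A \emph{cord} for an embedded surface $F$ is an embedded arc that meets $F$ only at its endpoints, and is normal to $F$ there. Up to isotopy, a cord is the core of exactly one $1$-handle compatible with the orientation of $F$ \cite{boyle1}. A cord also determines a finger move, which we describe in the notation of Subsection \ref{spinsec}, applied to $F$.

\begin{definition}\label{fingerdef}
Place a short arc $k$ at the far end of a cord. It bounds a half-disk $d$ together with a segment of the floor, so the sphere $\rho^{-1}(k)$ bounds the ball $\rho^{-1}(d)$. Stop the cord where it reaches this ball, and join $F$ to the sphere $\rho^{-1}(k)$ by a $1$-handle along what remains. The resulting immersed surface is obtained from $F$ by a \emph{finger move} along the cord.
\end{definition}

The orientation of $k$ does not matter up to isotopy, since a half turn of the floor reverses it.

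A Whitney move is the inverse of a finger move. By general position, the finger moves in a regular homotopy can be performed first and along disjoint cords, and likewise for the inverse homotopy (see \cite{FQ,JKRS}). So in Theorem \ref{maintheorem} there is an immersed surface that, up to isotopy, is obtained from each of $R$ and $R'$ by $n$ finger moves along disjoint cords.

The next lemma is standard; compare \cite{HK,boyle1,JKRS}.

\begin{lemma}\label{trivial}
Let $F$ be peripherally generated in a $4$-manifold $Y$.
\begin{enumerate}
\item Attaching any $n$ $1$-handles to $F$ gives a surface isotopic to $F\#nT^2$.
\item Any two surfaces obtained from $F$ by $n$ finger moves are isotopic.
\end{enumerate}
\end{lemma}

\begin{proof}
By hypothesis, each cord is homotopic to a small standard cord in the exterior of $F$, with its ends sliding in the normal circle bundle. A generic homotopy of finitely many arcs in a $4$-manifold is an isotopy, and generically the endpoints lie over distinct points of $F$ at all times. So an isotopy of $Y$ preserving $F$ takes the cords to $n$ standard ones.
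\end{proof}

\begin{definition}
Let $S$ be an immersed surface with $2n$ transverse double points. A \emph{tubing system} consists of $n$ disjoint embedded arcs in the domain of $S$ such that
\begin{itemize}
\item each arc joins preimages of two double points of opposite sign and contains no other preimage of a double point, and
\item each double point is used exactly once.
\end{itemize}
To form the \emph{tubed surface}, delete a small disk from the other sheet at each end of each arc, and glue in the normal circle bundles of $S$ over the arcs.
\end{definition}

Note that tubing $R\cup\rho^{-1}(t)$ along an arc $b$ in the floor gives $R\cup\rho^{-1}(t_b)$.

\begin{remark}\label{solidtorus}
Suppose a solid torus $V$ is disjoint from $F$, and join $\partial V$ to $F$ by a $1$-handle that meets $V$ only in its foot. Then the result is isotopic to $F$ with one $1$-handle attached. Indeed, the union of $V$ and the handle is a solid torus meeting $F$ in a disk. It consists of a collar on that disk and a $1$-handle, and we can push $F$ across the collar.
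\end{remark}

We can now state the first step of Miller's construction. It also appears in \cite{singh,JKRS}.

\begin{lemma}[{\cite[\S4.1]{miller}}]\label{millerlemma}
If $S$ is obtained from an embedded surface $R'$ by $n$ finger moves, then $S$ has a tubing system whose tubed surface is obtained from $R'$ by attaching $n$ $1$-handles.
\end{lemma}

\begin{proof}
For each finger move, tube along the segment of the floor beneath the short arc $k$ of Definition \ref{fingerdef}. This closes $k$ to a circle bounding a disk $d'\subset d$ above the floor. The sphere $\rho^{-1}(k)$ becomes the boundary of the solid torus $\rho^{-1}(d')$, and Remark \ref{solidtorus} applies.
\end{proof}

\subsection{Joining two ends removes a $1$-handle}\label{joinsec}

\begin{proposition}\label{join}
Let $t_b$ be a join of a tangle $t$. Then $R[t]$ is isotopic in $N$ to the surface obtained from $R[t_b]$ by attaching one $1$-handle. The core of the handle is a radial segment in a fiber of $N$, running from a point of $b$ to the tube over $b$.

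The same holds if some endpoints of $t$ other than those of $b$ are left unresolved.
\end{proposition}

\begin{proof}
Slide the two endpoints along $b$ until they are close together. After rescaling, we may work in the box
\[|\tau|\le2,\qquad|x|\le1,\qquad|w|\le3,\]
where $z=\tau+ix$ and the box meets no other part of $\rho^{-1}(t)$. For $\lambda\in[-1,1]$, set
\[\xi_\lambda=|w|^2-\tau^2-\lambda+ix.\]
The zero set of $\xi_\lambda$ is the preimage under $\rho$ of the curve $\{x=0,\ r^2=\tau^2+\lambda\}$. Up to isotopy, this curve is $t_b$ when $\lambda=1$ and is $t$ when $\lambda=-1$. Replacing $x$ by $-x$ if necessary, we may assume that the orientations agree.

For small $\epsilon>0$, consider the level sets
\[F_\lambda=\{w\,\xi_\lambda=\epsilon\}.\]
Near the boundary of the box, the sets $\{w\xi_\lambda=0\}$ are transversely cut out and vary by an isotopy. So we can taper $\epsilon$ to zero there, and extend the family by an isotopy outside the box, without creating any critical point of $\lambda$.

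The surface $F_1$ is a small perturbation of $R[t_b]$. When $\lambda=-1$, the functions $\xi_{-1}$ and $w$ are local coordinates at each of the two double points, so $F_{-1}$ is their oriented resolution. Thus $F_{-1}\cong R[t]$.

It remains to find the critical points of $\lambda$ on the oriented $3$-manifold swept out by the $F_\lambda$. Solving $\xi_\lambda=\epsilon/w$ shows that $(\tau,r,\theta)$ are coordinates on this manifold, with
\[x=-\frac{\epsilon\sin\theta}{r},\qquad \lambda=r^2-\tau^2-\frac{\epsilon\cos\theta}{r}.\]
There is exactly one critical point, at $\tau=0$, $\theta=\pi$, $2r^3=\epsilon$. Its critical value is $3(\epsilon/2)^{2/3}\in(0,1)$. The Hessian there is diagonal, with entries $-2$, $6$ and $-\epsilon/r$ in the directions $\tau$, $r$ and $\theta$. Hence, as $\lambda$ decreases from $1$ to $-1$, the surface changes by isotopy and by the attachment of a single $1$-handle. The core of the handle lies along $\{\tau=0,\ \theta=\pi\}$, which is the stated radial segment.
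\end{proof}

\begin{corollary}\label{joincor}\leavevmode
\begin{enumerate}
\item If $t$ has no circles and $b$ joins two different arcs of $t$, then $R[t]\cong R[t_b]\#T^2$.
\item If $k$ is a short arc, then $R[k]\cong R\#T^2$.
\end{enumerate}
\end{corollary}

\begin{proof}
In (1), the tangle $t_b$ has no circles. So $R[t_b]$ is peripherally generated in $N$ by Lemma \ref{peripheral}, and we apply Proposition \ref{join} and Lemma \ref{trivial}(1) with $Y=N$.

In (2), let $b$ be the segment beneath $k$. Then $k_b$ is a circle bounding a disk $d'$ that lies above $b\times\{\delta\}$. The handle of Proposition \ref{join} meets the solid torus $\rho^{-1}(d')$ only in its foot. By Remark \ref{solidtorus}, $R[k]$ is obtained from $R$ by attaching a $1$-handle in $N$. Since $R$ is peripherally generated in $N$, Lemma \ref{trivial}(1) applies again.
\end{proof}

\subsection{Kinks}\label{kinksec}

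\begin{definition}
To add a \emph{kink} to $R$, choose a short arc $k$ and resolve just one of the two endpoints in $R\cup\rho^{-1}(k)$. The remaining double point has a \emph{floor sheet} in $R$ and a \emph{vertical sheet} in $\rho^{-1}(k)$.

Let $S_n$ be obtained from $R$ by adding $2n$ kinks over disjoint disks, $n$ with the initial point resolved and $n$ with the terminal point resolved.
\end{definition}

\begin{lemma}\label{standard}
The immersed surface $S_n$ is obtained from $R$ by $n$ finger moves, up to isotopy.
\end{lemma}

\begin{proof}
Arrange the kinks in pairs. In each pair, place the two short arcs in a row, with the resolved terminal point of one next to the resolved initial point of the other. Apply Proposition \ref{join} to the segment $b$ between these two points.

The join of the two short arcs is isotopic to a single short arc $k$, with neither endpoint resolved. The proposition connects $R$ to the sphere $\rho^{-1}(k)$ by a $1$-handle whose core projects to a vertical segment beneath $k$. Tilt the half-disk bounded by $k$ so that it meets this segment only at its top. We are then in the situation of Definition \ref{fingerdef}.
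\end{proof}

\begin{lemma}\label{swap}
Given a kink of $S_n$, there is a diffeomorphism of $X$ that preserves $S_n$ and exchanges the two sheets at the double point of that kink. It is supported near the kink and is isotopic to the identity.
\end{lemma}

\begin{proof}
In the unit sphere $S^4\subset\mathbb C^2\times\mathbb R$, the spheres $\{w=0\}$ and $\{z=0\}$ meet at the two poles. Let $W$ be the immersed sphere obtained by replacing $zw=0$ with $zw=\epsilon\chi$ at one pole. Adding a kink amounts to taking a connected sum of pairs with $(S^4,W)$ or its mirror image.

The map $\sigma(z,w,h)=(w,z,h)$ is a rotation of $S^4$ through $\pi$. It preserves $W$ and exchanges the two sheets at the unresolved pole. It also fixes the point $p\in W$ near the resolved pole where $z=w=\sqrt\epsilon$, and it rotates the tangent plane $T_pW$ through $\pi$.

We may form the connected sum at $p$, after flattening $W$ there equivariantly. The summand is then a $4$-ball on which $\sigma$ is a linear rotation in the plane of the unknot in which $W$ meets the boundary. Extend $\sigma$ over a collar of this ball by letting the angle of rotation decrease from $\pi$ to $0$, and then extend by the identity. The extension preserves $S_n$. Scaling the angle gives an isotopy to the identity.
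\end{proof}

\section{Proof of Theorems \ref{easytheorem} and \ref{maintheorem}}\label{proofsec}

The proof has four steps.
\begin{enumerate}
\item[1.] Trade the finger moves on $R'$ for $n$ $1$-handles, and recognize the result as $R[t]$ for a tangle $t$ with $n$ arcs.
\item[2.] When $n\ge2$, join the arcs of $t$ into one arc. This splits off $n-1$ trivial handles.
\item[3.] Use one of these handles to unknot the remaining arc.
\item[4.] When $n=1$, unknot the arc by $4$-moves instead.
\end{enumerate}

\subsection{The tubed surface comes from a tangle}

\begin{proposition}\label{tangle}
Every tubed surface on $S_n$ is isotopic to $R[t]$, where $t$ is a tangle with $n$ arcs and no circles. Moreover, $t$ is obtained from $2n$ short arcs over disjoint disks by joining them in pairs along $n$ disjoint arcs in the floor.
\end{proposition}

\begin{proof}
Let $a_1,\ldots,a_n$ be a tubing system. By Lemma \ref{swap}, we may assume that every endpoint of every $a_i$ lies in a floor sheet.

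Let $k$ be the short arc of a kink. In the domain of $S_n$, the punctured sphere coming from $\rho^{-1}(k)$ and the annulus created by the resolution together form a disk. This disk contains exactly one preimage of a double point, namely the one in the vertical sheet. The arcs $a_i$ avoid that point, so we can isotope them radially out of the disk.

After doing this for each kink, the $a_i$ lie in the floor and avoid the resolved endpoints. Each $a_i$ connects double points of opposite sign, so it connects the unresolved terminal point of one short arc to the unresolved initial point of another. Tubing along $a_i$ replaces these two short arcs by their join. The endpoints that remain are exactly the resolved ones, so the tubed surface is $R[t]$.
\end{proof}

\subsection{At least two arcs}

\begin{proposition}\label{twoarcs}
Let $R\subset X$ be any connected embedded surface, and let $t$ be a tangle over $R$ with $n\ge2$ arcs and no circles. Then $R[t]\cong R\#nT^2$.
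\end{proposition}

\begin{proof}
Suppose first that $K$ and $K'$ are adjacent one-arc tangles. They are joins of isotopic two-arc tangles $u$ and $u'$, so Corollary \ref{joincor}(1) gives
\[R[K]\#T^2\cong R[u]\cong R[u']\cong R[K']\#T^2.\]
By Proposition \ref{adjacent} and Corollary \ref{joincor}(2), it follows that
\begin{equation}\label{spare}
R[K]\#T^2\cong R\#2T^2
\end{equation}
for every one-arc tangle $K$.

Since $R$ is connected, we can perform $n-1$ joins on $t$, each between two different arcs, to obtain a one-arc tangle $K$. Corollary \ref{joincor}(1) gives
\[R[t]\cong R[K]\#(n-1)T^2.\]
As $n-1\ge1$, we can apply \eqref{spare} to the right-hand side.
\end{proof}

Equation \eqref{spare} is a version of the principle, due to Singh \cite{singh}, that tubes can be rerouted at the cost of one extra handle. See also the treatment of rim surgery by Baykur and Sunukjian \cite{BS}. The new point is that when $n\ge2$, the surface $R[t]$ already contains the extra handle.

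\subsection{One arc}

Let $U=\{w=0\}$ be the unknot in $S^4\subset\mathbb C^2\times\mathbb R$. Here $\rho$ extends to the map $S^4\to B^3$ given by $(z,w,h)\mapsto(z,h)$, with floor $\partial B^3$. This identifies $S^4\setminus U$ with $\mathring B^3\times S^1$, where $\theta$ is the coordinate on $S^1$.

A one-arc tangle $K$ is now a knotted arc in $B^3$. Closing it up along the floor gives a bijection between isotopy classes of such arcs and oriented knot types. A $4$-move on the knot can always be performed away from the closing arc.

The twisting in the next proof is modeled on arguments about torus surgery due to Iwase \cite{iwase} and Gompf \cite{gompf}.

\begin{proposition}\label{fourmove}
If one-arc tangles $K,K'\subset B^3$ differ by a $4$-move, then $U[K]\cong U[K']$.
\end{proposition}

\begin{proof}
Choose a disk $A\subset\mathring B^3$ meeting $K$ transversely in two points, so that $K'$ is obtained by giving two full twists to the strands through $A$. Identify $A$ with a round disk with angular coordinate $\phi$, and put $M=A\times S^1$. We will construct a $3$-manifold $M'$ that agrees with $M$ near $\partial M$ but misses $U[K]$, and then twist along both.

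\emph{A framed disk.} Let $A_0\subset A$ be a smaller concentric disk containing both points of $A\cap K$ in its interior, and let $C=\overline{A\setminus A_0}$. Push two thin fingers out of $A_0$ along $K$. One runs backward from the first point of $A\cap K$ to the initial point of $K$. The other runs forward from the second point to the terminal point. Let each finger end in the cone $r=|z|$ of Definition \ref{conedef}, and call the resulting disk $\hat A$.

The two subarcs of $K$ that we followed are disjoint, and they meet $A$ only where the fingers begin. So $\hat A\cup C$ is embedded, and it meets $K\cup\partial B^3$ only at the two cone points.

Near the cone points, the cone disks are graphs of $S^1$-valued functions on the punctured cones. Extend these to a function
\[f:\hat A\setminus\{\text{cone points}\}\to S^1\]
with $f=m\phi$ near $\partial A_0$. This is possible for the integer $m$ determined by the degrees around the two punctures. The closure $D$ of the graph of $f$ is a smoothly embedded disk in $S^4$. It is disjoint from $U[K]$, and it meets $C\times S^1$ only in the curve $\partial D\subset\partial A_0\times S^1$.

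The vector field generating rotation in $\theta$ is transverse to $D$ except at the centers of the two cone disks. Its normal component has isolated zeros there. One endpoint of $K$ is positive and the other is negative, and the map $(z,w)\mapsto(\bar z,w)$ carries one cone disk to the other. This map preserves the vector field and reverses the ambient orientation, so the two zeros contribute oppositely to the normal Euler number. Therefore the vector field along $\partial D$ extends to a nowhere zero normal field on $D$.

\emph{The manifold $M'$.} Thicken $D$ along this normal field to a $3$-dimensional $2$-handle attached to $C\times S^1$, and set
\[M'=(C\times S^1)\cup(D\times[-1,1]).\]
This is an embedded orientable $3$-manifold disjoint from $U[K]$. Its boundary consists of the torus $\partial M$ and a $2$-sphere $Q$.

Let the circle act on $M$ by
\[\psi\cdot(y,\theta)=(e^{i\psi}y,\ \theta+m\psi).\]
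The orbits in $\partial A_0\times S^1$ are parallel to $\partial D$. So the action on $C\times S^1$ extends over $M'$ by rotating $D$. After rounding corners equivariantly, the action on a collar of $Q$ is the standard rotation of $S^2$ times the identity.

\emph{The diffeomorphism.} Choose a thin bicollar $M\times[-\eta,\eta]$ coming from a bicollar of $A$ in which the two strands of $K$ are straight. Choose a bicollar $M'\times[-\eta,\eta]$ that misses $U[K]$ and agrees with the first one near
\[Z=\partial M\times[-\eta,\eta].\]
Let $\psi(u)$ run smoothly from $0$ to $\pm4\pi$ as $u$ runs from $-\eta$ to $\eta$, and be constant near the ends. The sign is that of the $4$-move.

Define $\Phi$ by $(q,u)\mapsto(\psi(u)\cdot q,u)$ on $M\times[-\eta,\eta]$, and by the identity elsewhere. This is a diffeomorphism of $S^4\setminus Z$. Rotation in $\theta$ preserves the annuli over the two strands, so $\Phi(U[K])=U[K']$.

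Define $\Phi'$ in the same way using $M'$, with one change. The loop of rotations of $Q$ through the angles $\psi(u)$ is nullhomotopic in $SO(3)$, because it goes around twice. We use a nullhomotopy along the collar of $Q$ to make $\Phi'$ the identity near $Q\times[-\eta,\eta]$. Then $\Phi'$ is also a diffeomorphism of $S^4\setminus Z$, and it fixes $U[K]$ pointwise.

The maps $\Phi$ and $\Phi'$ agree near $Z$. Hence $\Phi\circ(\Phi')^{-1}$ extends by the identity to an orientation-preserving diffeomorphism of $S^4$ taking $U[K]$ to $U[K']$. By the disk theorem, this diffeomorphism is isotopic to one that is the identity on a ball containing $U[K]$. So the two tori are isotopic.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem \ref{maintheorem}]
There is nothing to prove if $n=0$. Otherwise, let $S$ be an immersed surface obtained from each of $R$ and $R'$ by $n$ finger moves. Since $R$ is peripherally generated, Lemmas \ref{trivial}(2) and \ref{standard} give $S\cong S_n$.

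By Lemma \ref{millerlemma}, some tubed surface $F$ on $S$ is obtained from $R'$ by attaching $n$ $1$-handles. By Proposition \ref{tangle}, $F\cong R[t]$ for a tangle $t$ with $n$ arcs and no circles. If $n\ge2$, then $F\cong R\#nT^2$ by Proposition \ref{twoarcs}.

Suppose $n=1$, so that $R$ is a sphere or a disk. Then $t$ is the join of two short arcs along an arc $a$ in the floor, and all of these lie over a single disk in $R$. Identifying that disk with a disk in $U$, we obtain $R[t]\cong R\#U[t]$.

Close up $t\subset B^3$ by an arc in $\partial B^3$ disjoint from $a$. The resulting knot has the two short arcs as overpasses, and has $a$ and the closing arc as underpasses. So it is trivial or two-bridge. By Propositions \ref{twobridge} and \ref{fourmove}, $U[t]\cong U[k]$ for a short arc $k$. This is an unknotted torus by Corollary \ref{joincor}(2). Hence $F\cong R\#T^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{easytheorem}]
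Apply Theorem \ref{maintheorem} with $R=U$, $R'=\mathcal K$ and $n=\ucw(\mathcal K)$. The surface $U\#nT^2$ bounds a handlebody, so $\ust(\mathcal K)\le n$.
\end{proof}

\begin{remark}
We do not know whether the extra hypothesis for $n=1$ in Theorem \ref{maintheorem} is necessary. Without it, two $1$-handles suffice, since we may add a cancelling finger move and Whitney move to the homotopy.
\end{remark}

\section{Turned tori}\label{torisec}

We recall Boyle's tori \cite{boyle2,JP} in the language of twist rim surgery. Let $T\subset S^4$ be an unknotted torus, and let $\gamma\subset T$ be a simple closed curve on which the Rokhlin quadratic form is nonzero, such as the $(1,1)$-curve. All such curves are equivalent under diffeomorphisms of $(S^4,T)$ \cite{montesinos}.

Identify a neighborhood of $\gamma$ in $(S^4,T)$ with $(B^3,\text{diameter})\times S^1$, in such a way that a circle $\mathrm{pt}\times S^1$ off the diameter has linking number $\pm1$ with $T$. Replacing the diameter by a knotted arc of type $J$ gives the \emph{turned $1$-twisted torus} of $J$. Different sign and orientation conventions change this only by a reflection of $S^4$ or by mirroring or reversing $J$. None of these changes affects Theorem \ref{turnedtheorem}.

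\begin{proof}[Proof of Theorem \ref{turnedtheorem}]
Let $k$ be a short arc over $U$, and let $K$ be obtained by tying $J$ into $k$ inside a small ball $B\subset\mathring B^3$. By Corollary \ref{joincor}(2), $T=U[k]$ is an unknotted torus. The torus $U[K]$ is obtained from $T$ by replacing $(B\cap k)\times S^1$ with $(B\cap K)\times S^1$. Let $\gamma\subset T$ be the fiber of $\rho$ over a point of $B\cap k$.

A fiber of $\rho$ over a point of $B\setminus k$ is isotopic in $S^4\setminus T$ to a meridian of the part of $T$ lying in the floor. So it has linking number $\pm1$ with $T$.

The curve $\gamma$ is isotopic in $T$ to the circle $\{zw=\epsilon,\ |z|=|w|\}$ at the positive endpoint of $k$. This circle bounds the vanishing disk $\{w=\bar z,\ |z|^2\le\epsilon\}$. The interior of that disk misses $T$, and its framing differs by $\pm1$ from the one induced by $T$. Hence the Rokhlin form is nonzero on $\gamma$.

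It follows that $U[K]$ is the turned $1$-twisted torus of $J$. If $J$ can be untied by $4$-moves, then $U[K]\cong U[k]$ by Proposition \ref{fourmove}, so this torus is smoothly unknotted.
\end{proof}

In view of Proposition \ref{tangle}, the two-bridge case of Theorem \ref{turnedtheorem} is closely related to the second statement of Theorem \ref{jkrs}. In general, Theorem \ref{turnedtheorem} shows that a smoothly knotted turned $1$-twisted torus would give a counterexample to Nakanishi's conjecture.

\end{document}
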